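\documentclass[preprint,pre,eqsecnum,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Exponential decay of correlations in the random jam of a two-dimensional cellular automaton model of traffic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-density jam of the Biham--Middleton--Levine traffic model is studied rigorously. At every density above the percolation threshold $p_b<1$ of blocking paths, all correlations of the jam decay exponentially, uniformly in the system size $N$. The jam forms within $O(\log^2N)$ steps. The diagonal correlation is computed exactly to first order in the density of vacancies. We also prove that the jam is stable: the range of a local perturbation has an exponential tail.
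\end{abstract}
\maketitle

\section{Introduction}

Cellular automata describe traffic by very simple rules and still show transitions between moving and jammed states~\cite{NS}. The standard two-dimensional example is the model of Biham, Middleton and Levine (BML)~\cite{BML}, in which right-moving and up-moving cars take turns on a square lattice. Simulations show free flow at low density and a complete jam at high density. Intermediate states were found by D'Souza~\cite{DSouza}, and the relaxation to free flow has been measured recently~\cite{HBK}.

Tadaki and Kikuchi~\cite{TK} examined the jam itself, on lattices of side up to 200, and found two types. Below a density $p_t\approx0.52$ the diagonal correlation extends over the whole system. Above $p_t$ they observed a \emph{random jam}, which forms quickly, has an exponentially decaying correlation, and recovers quickly from perturbations. Their evidence is numerical, and they left the decay of the lifetime distribution of perturbations undetermined.

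Few properties of the model have been proved. Angel, Holroyd and Martin (AHM)~\cite{AHM} introduced blocking paths and showed that every car eventually stops when the density is close enough to one. Austin and Benjamini~\cite{AB} showed that fewer than $N/2$ cars on an $N\times N$ torus always reach free flow. These results do not give the time needed to jam, the correlations of the jam, or its stability. We know of no earlier proof concerning any of the three.

In this paper we prove that the random jam exists in the limit of large systems. The result holds at every density above the threshold $p_b$ at which infinite blocking paths appear. We have $p_b<1$ by the theorem of AHM, and their experiments suggest $p_b\le0.95$. We show that above $p_b$ the blocking paths cut the lattice into small cells which do not interact. This gives exponential decay of all correlations, a polylogarithmic jamming time, and stability. It also justifies an expansion in the density of vacancies, whose first term we compute exactly.

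The model and the blocking paths are defined in \S II, and the main theorem is stated in \S III. The cells are constructed in \S IV, and the theorem is proved in \S V. The diagonal correlation is computed in \S VI. Perturbations are treated in \S VII. Section VIII discusses what remains open.

\section{The model}

Each site $z=(x,y)$ of the square lattice is empty or holds a car, which is a right arrow or an up arrow. Right arrows try to advance by one site at steps $t=1,3,\dots$, and up arrows at steps $t=2,4,\dots$. An attempt succeeds if the target site was empty before the step. Initially the sites are independent. Each holds a right arrow with probability $p/2$, holds an up arrow with probability $p/2$, and is empty with probability $\varepsilon=1-p$.

We regard the $N\times N$ torus as an $N$-periodic configuration of the plane, and write $N=\infty$ for the plane itself. Distances are taken in the maximum norm, and $\Lambda_r(z)$ is the box of radius $r$ about $z$. The \emph{level} of a site is $n=x+y$ and its \emph{position} is $u=x-y$.

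Bonds are directed to the right or upward. A \emph{blocking path} is a sequence of bonds $b_0,b_1,\dots$ in which each $b_i$ enters a site $w$, the next bond $b_{i+1}$ leaves $w$, and one of the following holds.
\begin{itemize}
\item[(a)] The site $w$ holds a car pointing along $b_{i+1}$.
\item[(b)] The site $w$ holds a car pointing along $b_i$, the bond $b_{i+1}$ is perpendicular to $b_i$, and the other bond entering $w$ comes from a car that points at $w$. We call the site of that car the \emph{side site}.
\end{itemize}
Unless stated otherwise, this refers to the initial configuration. The definition is a bond version of that of AHM, and every blocking path in their sense gives one in ours. Adding cars never destroys a blocking path. Part (i) of the next lemma is their basic observation.

\begin{lemma}\label{block}
(i) No car ever crosses a bond of an infinite blocking path, whichever kind of car moves first. (ii) If the configuration converges at every site, the path is also a blocking path of the limit, and needs no new side sites there.
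\end{lemma}

\begin{proof}
Suppose that no bond of the path is crossed before step $t$, and let $b_i$ enter $w$. In case (a), the initial car is still at $w$. In case (b), the side car cannot move while the initial car is at $w$. If the initial car leaves, the side car enters $w$ at the very next step and stays there, since it faces $b_{i+1}$. So $w$ is occupied whenever it is the turn of the cars pointing along $b_i$. Hence $b_i$ is not crossed at step $t$, and (i) follows by induction. In the limit, a step of type (a) is unchanged, and a step of type (b) is unchanged or has become of type (a).
\end{proof}

The \emph{depth} $d(b)$ is the supremum of the numbers of steps of blocking paths starting with $b$. A bond of infinite depth starts an infinite blocking path, and is called a \emph{barrier}. The \emph{cells} are the connected components of the lattice after all barriers are deleted. By Lemma~\ref{block}, each cell evolves as a closed system.

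In the plane, the probability that a given bond is a barrier is nondecreasing in $p$. Let $p_b$ be the infimum of the densities at which it is positive. AHM show, in the proof of their Theorem~1, that for $p$ close to one an infinite blocking path starts at the origin with positive probability. Thus $p_b<1$.

\section{The random jam}

Let $\eta$ be the limiting configuration, which we call the jam. If there is no limit, we take $\eta$ to be empty. Let $\tau(z)$ be the last step at which the state of $z$ changes, and let $T_N=\sup_z\tau(z)$ on the torus. For $d\in\{\rightarrow,\uparrow\}$, let $\rho_d(z)$ be the indicator that $\eta$ has a $d$-arrow at $z$. The normalized correlation function of Ref.~\cite{TK} is
\begin{equation}
\tilde C_{dd}(z)=\frac{\operatorname{Cov}\bigl(\rho_d(0),\rho_d(z)\bigr)}{(p/2)(1-p/2)},
\qquad \tilde C^{\rm diag}_{dd}(r)=\tilde C_{dd}\bigl((r,r)\bigr).
\end{equation}

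From now on we fix $p_0\in(p_b,1)$. The letters $C$ and $c$ denote positive constants that depend only on $p_0$ and may change from line to line.

\begin{theorem}\label{main}
The following hold for all $p\in[p_0,1]$ and all $N\le\infty$. Here $F$ and $G$ are functions of $\eta$ on finite sets $A$ and $B$, with $|F|,|G|\le1$.
\begin{itemize}
\item[(i)] If $A$ and $B$ are at distance $r$, then
\begin{equation}
|\operatorname{Cov}(F,G)|\le C(|A|+|B|)e^{-cr}.
\end{equation}
In particular, $|\tilde C_{dd}(z)|\le Ce^{-c|z|}$.
\item[(ii)] If $A\subset\Lambda_{N/4}(0)$, the averages of $F$ on the torus and in the plane differ by at most $C|A|e^{-cN}$. The average in the plane is an infinitely differentiable function of $p$ on $[p_0,1]$.
\item[(iii)] We have
\begin{equation}
\Prob(\tau(z)>t)\le C\exp\bigl(-c\min\{\sqrt t,N\}\bigr).
\end{equation}
The torus jams with probability at least $1-Ce^{-cN}$. For fixed $p<1$, with probability tending to one as $N\to\infty$,
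\begin{equation}
c\log N\le T_N\le C\log^2N .
\end{equation}
\end{itemize}
\end{theorem}

\section{Cells above the percolation threshold}

In this section we work in the plane and prove the following estimates.

\begin{proposition}\label{cells}
For $p\in[p_0,1]$, every bond $b$ and every $r\ge1$,
\begin{equation}
\Prob\bigl(r\le d(b)<\infty\bigr)\le Ce^{-cr},\qquad
\Prob\bigl(\text{the cell of }0\not\subset\Lambda_r(0)\bigr)\le Ce^{-cr}.
\end{equation}
\end{proposition}

We follow the edge-speed method for oriented percolation, as presented by Durrett~\cite{Durrett}. It has to be adapted, because rule (b) makes consecutive levels dependent.

We draw a path as the polygon through the midpoints of its bonds. In the coordinates $(u,n)$ this is the graph of a function of $n$. Two such curves can meet without sharing a bond only if one passes horizontally through a site and the other passes vertically through it. That is impossible, since a straight passage requires rule (a). Hence \emph{two blocking paths that meet share a bond}, and at that bond one can switch from either path to the other.

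\subsection{The edge speed}

A path \emph{reaches} a site if one of its bonds enters that site. Consider all blocking paths whose first bond leaves a site of level $0$ with $u\le0$. Let $R_n$ be the largest position that they reach at level $n$, and put $R_0=0$. Then $R_n\le n$, and $R_n$ depends only on levels $0,\dots,n-1$. For $p>0$ it has a geometric lower tail, since disjoint windows independently contain a row of $n$ right arrows. In particular it is integrable.

Restarting from all sites of level $n$ with $u\le R_n$ gives $R_{n+m}\le R_n+R'_m$, where $R'_m$ is an independent copy of $R_m$. Therefore
\begin{equation}
\alpha(p)=\lim_{n\to\infty}\frac{\E R_n}{n}=\inf_{n\ge1}\frac{\E R_n}{n}\in[-\infty,1]
\end{equation}
exists. For real $a>\alpha(p)$, choose $k$ with $\E R_k<ak$. Iterating the restart and applying Chernoff's bound gives
\begin{equation}\label{ld}
\Prob(R_n>an)\le C_ae^{-c_an},
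\end{equation}
with positive constants depending on $a$ and $p$. If $\alpha(p)$ is finite, then (\ref{ld}) and $R_n\le n$ imply $\E(R_n-\alpha n)^+=o(n)$. Since $\E R_n\ge\alpha n$, it follows that $R_n/n\to\alpha$ in probability.

\begin{lemma}\label{speed}
If $p>p_b$, then $\alpha(p)>0$.
\end{lemma}

\begin{proof}
Choose $p'\in(p_b,p)$. If $\alpha(p')<0$, then $\Prob(R_n\ge0)\to0$ at density $p'$ by (\ref{ld}). The reflection $x\leftrightarrow y$, with the arrows exchanged, preserves the initial law and the blocking rules. So the probability that a path from the origin reaches level $n$ tends to zero, contradicting $p'>p_b$. Thus $\alpha(p')\ge0$.

We now raise the density from $p'$ to $p$, three levels at a time. The densities are coupled by giving each site a direction and an independent uniform variable that decides occupation. Let $n=3J+1$ and $k\in\{0,3,\dots,3J-3\}$. Let $\omega'$ have density $p$ below level $k$, and let $\omega$ have density $p$ below level $k+3$. Both have density $p'$ elsewhere. Let $Z'\le Z$ be their values of $R_n$.

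Shift the coordinates $x,y,u$ so that the site of level $k$ at position $R_k$ becomes $(0,0)$. The shift depends only on the levels below $k$. Let $E$ be the following event:
\begin{itemize}
\item in $\omega$, the sites $(0,0),(1,0),(1,1)$ hold right arrows and the sites $(1,-1),(2,0)$ hold up arrows;
\item in $\omega'$, the sites $(2,0)$ and $(1,1)$ are empty.
\end{itemize}
It involves only levels $k,k+1,k+2$, and has probability $q=(p/2)^3\bigl((p-p')/2\bigr)^2$.

Suppose that $E$ occurs. In $\omega$, a path passes through $(0,0)$ and reaches $(1,0)$. It continues to $(2,0)$ by rule (a) and to $(1,1)$ by rule (b). It then reaches the site $w=(2,1)$, of position $1$, by both entering bonds. There is a right arrow to the left of $w$ and an up arrow below it. So if $w$ is occupied, the paths can leave $w$ by both bonds. In $\omega'$, paths can pass through level $k+2$ only at positions $\le-2$, so they reach level $k+3$ only at positions $\le-1$.

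For the site of level $k+3$ at position $v$, let $Y(v)$ be the largest position at level $n$ reached by a path whose first bond leaves that site. Put $Y(v)=-\infty$ if the site is empty or there is no such path. These variables depend only on levels $\ge k+3$. They are therefore the same in $\omega$ and $\omega'$, and independent of $E$. Put $M(v)=\max_{v'\le v}Y(v')$. This is integrable for the same reason as $R_n$, and translation invariance gives $\E M(1)-\E M(-1)=2$.

On $E$ we have $Z\ge Y(1)$ and $Z'\le M(-1)$, so
\begin{equation}
Z-Z'\ge\bigl(Y(1)-M(-1)\bigr)^+=M(1)-M(-1).
\end{equation}
Hence $\E Z-\E Z'\ge2q$. Summing over $k$ gives $\E_pR_n\ge\E_{p'}R_n+2qJ$. Thus $\alpha(p)\ge\alpha(p')+2q/3>0$.
\end{proof}

In the rest of this section $p=p_0$ and $\alpha=\alpha(p_0)$, until we say otherwise.

\begin{lemma}\label{tube}
Let $\delta>0$. With probability tending to one as $L\to\infty$, there is a blocking path from level $0$ to level $L$ all of whose sites satisfy $|u-\alpha n|\le\delta L$.
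\end{lemma}

\begin{proof}
By (\ref{ld}) and $R_m\le m$, the probability of $R_m>\alpha m+\delta L/4$ is exponentially small in $L$, uniformly in $m\le L$. So with probability tending to one, the following all hold.
\begin{itemize}
\item $R_L\ge\alpha L-\delta L/4$.
\item $R_n\le\alpha n+\delta L/4$ for every $n\le L$.
\item For every $n<L$, no path leaving a site of level $n$ with $u<\alpha n-\delta L$ reaches level $L$ at a position $\ge\alpha L-\delta L/4$.
\end{itemize}
A path attaining $R_L$ then has the required property.
\end{proof}

\subsection{Enclosing the origin}

Let $L$ be large and even, and let $\lambda$ be an even integer nearest to $0.9\,\alpha L$. The \emph{nodes} are the points $(u,n)=(i\lambda,jL)$ with $i+j$ even. A node $v$ is \emph{good} if there are two blocking paths $\pi_v^+$ and $\pi_v^-$ with the following properties. They run from $L$ levels below $v$ to $L$ levels above it. Their positions stay within $\alpha L/100$ of the lines through $v$ with $du/dn=+\alpha$ and $-\alpha$, respectively. By Lemma~\ref{tube} and reflection, a node is good with probability tending to one as $L\to\infty$. The range of dependence, measured in nodes, is bounded independently of $L$.

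The paths $\pi_v^\pm$ share a bond $b_v$ within $L/100$ levels of $v$. Suppose that $v'=v+(\lambda,L)$ is also good. The lines guiding $\pi_v^+$ and $\pi_{v'}^-$ cross $0.95L+O(1)$ levels above $v$, and the two paths meet within $L/100$ levels of that crossing. This is after $b_v$ and before $b_{v'}$. So a blocking path leads from $b_v$ to $b_{v'}$. The same holds for $v'=v+(-\lambda,L)$.

We now use the rescaled coordinates $U=u/\lambda$ and $V=n/L$. Call a node $v$ \emph{open} if $v$, $v+(1,1)$ and $v+(2,2)$ are good. The steps $(3,3)$ and $(1,3)$ generate an oriented square lattice. An infinite open path in this lattice gives an infinite path of good nodes with steps $(\pm1,1)$, and hence an infinite blocking path. If it starts at $(s,-h)$, the blocking path is a graph $U=f(V)$, defined for $V\ge-h+1$, with
\begin{equation}\label{cone}
s+\tfrac13(V+h)-K\le f(V)\le s+(V+h)+K .
\end{equation}
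Here $K$ is an absolute constant.

We use the following standard fact, which combines the contour estimate of Ref.~\cite{Durrett}, \S10, with the domination theorem of Ref.~\cite{LSS}. For each $k$ there is $\delta>0$ with this property: in any $k$-dependent site percolation on the oriented square lattice with sites open with probability at least $1-\delta$, the probability that none of $m$ consecutive sites of a level starts an infinite open path decays exponentially in $m$. Fix $L$ so large that the fact applies to the open nodes.

\begin{proof}[Proof of Proposition~\ref{cells}]
Let $h$ be a large integer. Except with probability $Ce^{-ch}$, there are infinite blocking paths $f_1$ and $f_2$ satisfying (\ref{cone}) with
\begin{equation}
s\in[-3h,-2h]\quad\text{and}\quad s\in[-h/4,-h/8],
\end{equation}
respectively, and infinite blocking paths $\bar f_1$ and $\bar f_2$ whose mirror images satisfy the same bounds. The existence of these four paths persists when cars are added. So the estimate holds for all $p\ge p_0$.

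Consider the open set
\begin{equation}
\Omega=\bigl\{-h+1<V<9h,\ \ \max(f_1,\bar f_2)<U<\min(f_2,\bar f_1)\bigr\}.
\end{equation}
At $V=-h+1$ we have $f_2<0<\bar f_2$, and at $V=9h$ we have $\bar f_1<0<f_1$. So the boundary of $\Omega$ lies on the four curves. For $|V|\le1$ we have $f_1\le-h+K+1$ and $f_2\ge h/12-K-1$, and the mirror bounds for $\bar f_1,\bar f_2$. So $\Omega$ contains the origin and the bonds leaving it. Also $|U|\le3h+K$ on $\Omega$.

A blocking path from the origin with more than $9hL$ steps leaves $\Omega$. It therefore shares a bond with one of the four infinite paths, and its first bond is a barrier. This proves the first estimate.

A bond that is not a barrier can touch one of the four curves only at a site $w$ through which the curve passes straight. At such a site the two bonds of the path are barriers, and so is the other entering bond, by rule (a). Thus a self-avoiding lattice path that avoids barriers can touch the curves only at its end. The cell of the origin therefore lies in the closure of $\Omega$. This proves the second estimate.
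\end{proof}

\section{Jamming time and decay of correlations}

We first bound the time that a cell needs to come to rest. The co-moving level used below appears in Ref.~\cite{AB}. The bound resembles the one for greedy packet routing~\cite{MP}, where queues have unlimited capacity.

\begin{lemma}\label{time}
Consider $m$ cars on a finite set of sites whose levels lie in $[0,\ell]$. Suppose that some bonds are closed, including all those that join the set to its complement. Whichever kind of car moves first, no car moves after step $4m+2\ell$.
\end{lemma}

\begin{proof}
The \emph{delay} of a move made at step $t$ from level $n$ is $t-2n$. The delays of the successive moves of a car never decrease. We claim that if $k\ge0$ and some move has delay greater than $k$, then the last move of some car has delay in $\{k-1,k,k+1,k+2\}$. If a delay exceeded $4m$, the claim with $k=0,4,\dots,4m$ would give $m+1$ different cars. So the claim implies the lemma.

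To prove it, suppose that no last move has delay $k-1$ or $k$. Call a move \emph{late} if its delay exceeds $k$. Then every car with a move of delay at least $k-1$ has a late move. Let $n_*$ be the highest level from which a car makes its first late move. Let $\mu$ be the least delay of a late move from a level $\ge n_*$. We observe:
\begin{quote}
$(*)$ If a car at level $n\ge n_*$ fails in its attempt at step $t$, with $t-2n>k$, and moves at a later step, then $\mu<t-2n$.
\end{quote}
Indeed, the car in front must leave level $n+1$ at a step $\ge t$, with delay at least $t-2n-2\ge k-1$. So it has a late move, and its first late move starts at a level $\le n_*$. Hence it entered level $n+1$ by a late move from level $n$. That move was made before step $t$, which proves $(*)$.

Take a car whose first late move starts at level $n_*$. It is at that level from the start or arrives by step $k+2n_*-2$. It therefore makes an attempt from there at step $k+2n_*+1$ or $k+2n_*+2$. If the attempt succeeds, then $\mu\le k+2$. If it fails, $(*)$ gives the same conclusion.

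Now take a move of delay $\mu$ from a level $\ge n_*$. The next attempt of the same car has $t-2n=\mu$. By $(*)$, either it succeeds or the car never moves again. By induction, the last move of this car has delay $\mu\in\{k+1,k+2\}$.
\end{proof}

Next we replace the jam by a local function of the initial state. Define the \emph{$r$-cell} of $z$ as its component after all bonds of depth at least $r$ are deleted. If the $r$-cell lies in $\Lambda_r(z)$, run the dynamics in it with those bonds closed, and let $\eta_r(z)$ be the final state of $z$. Otherwise let $\eta_r(z)$ be empty. Then $\eta_r(z)$ is a function of the initial states in $\Lambda_{3r}(z)$, and this function does not depend on $p$ or $N$.

Call $z$ \emph{$r$-regular} if its $r$-cell lies in $\Lambda_r(z)$ and every bond of depth at least $r$ that meets $\Lambda_r(z)$ is a barrier. In that case the cell of $z$ equals its $r$-cell. By Lemma~\ref{time}, the state of $z$ is $\eta_r(z)$ at all times from
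\begin{equation}
4(2r+1)^2+8r\le44r^2
\end{equation}
on. Put $r_N=\lfloor N/30\rfloor$, with $r_\infty=\infty$.

\begin{proposition}\label{regular}
For $p\in[p_0,1]$, $N\le\infty$ and finite $r$ with $1\le r\le r_N$, a site fails to be $r$-regular with probability at most $Ce^{-cr}$.
\end{proposition}

\begin{proof}
In the plane this follows from Proposition~\ref{cells}, since the $r$-cell is contained in the cell.

On the torus, the following three events are determined by boxes that fit in one period:
\begin{itemize}
\item the $r$-cell of $z$ leaves $\Lambda_r(z)$;
\item a given bond has depth in $[r,r_N)$;
\item a given bond has depth exactly $r_N$.
\end{itemize}
They have the same probabilities as in the plane. If some bond has a finite depth $\ge r_N$, then a longest path from it contains a bond of depth exactly $r_N$. The torus has $2N^2$ bonds. So the failure probability is at most $Cr^2e^{-cr}+CN^2e^{-cr_N}$, which gives the result.
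\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Bounded values of $N$, $r$ and $t$ are covered by enlarging $C$. Applying Proposition~\ref{regular} with $r=r_N$ at every site shows that the torus jams except with probability $Ce^{-cN}$. In the plane, almost surely every site is $r$-regular for some $r$, so the limit exists. In both cases,
\begin{equation}\label{local}
\Prob\bigl(\eta(z)\ne\eta_r(z)\bigr)\le Ce^{-cr}\qquad(1\le r\le r_N).
\end{equation}

(i) Replace $\eta$ by $\eta_{r'}$, where $r'=\min\{\lfloor(r-1)/6\rfloor,r_N\}$. Then $F$ and $G$ depend on disjoint sets of initial sites and are independent. The error is bounded by (\ref{local}). On the torus $r\le N/2$, so in all cases $r'\ge r/15-2$.

(ii) For $A\subset\Lambda_{N/4}(0)$, the variable $F(\eta_{r_N})$ has the same law on the torus and in the plane. With (\ref{local}) this gives the first statement.

For the second, recall Markov's inequality~\cite{BE}: a polynomial $Q$ of degree at most $m$ on an interval $I$ satisfies
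\begin{equation}\label{markov}
\max_I|Q'|\le\frac{2m^2}{|I|}\max_I|Q| .
\end{equation}
The difference $\E F(\eta_{r+1})-\E F(\eta_r)$ is a polynomial in $p$ of degree at most $|A|(6r+7)^2$. It is bounded by $C|A|e^{-cr}$ on $[p_0,1]$. By (\ref{markov}), the series of these differences converges uniformly together with all its derivatives.

(iii) For the tail of $\tau(z)$, take $r=\min\{\lfloor\sqrt{t/44}\rfloor,r_N\}$ in Proposition~\ref{regular}. For the upper bound on $T_N$, take $r$ to be a large multiple of $\log N$ and sum over the sites.

For the lower bound, consider an empty site $z_0$ followed by a staircase of $k$ cars: a right arrow at $z_1=z_0-(1,0)$, an up arrow at $z_2=z_1-(0,1)$, and so on alternately. By induction, the car at $z_j$ moves at step $j$. The pattern has probability $\varepsilon(p/2)^k$, and there are $\lfloor N/(k+1)\rfloor^2$ disjoint places for it. For $k=\lceil c\log N\rceil$ with $c$ small, it occurs with probability tending to one.
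\end{proof}

The argument for (ii) also applies to the covariance of $\rho_d(0)$ and $\rho_d(z)$. Its approximations by $\eta_r$ vanish for $6r<|z|$. Hence, in the plane,
\begin{equation}\label{second}
\Bigl|\frac{\partial^2}{\partial p^2}\tilde C_{dd}(z)\Bigr|\le Ce^{-c|z|}\qquad(p_0\le p\le1).
\end{equation}

The simulations of Ref.~\cite{TK} use exactly $pN^2/2$ cars of each kind. That ensemble is ours conditioned on an event of probability at least $(N^2+1)^{-2}$. If $r$ is a large multiple of $\log N$, all sites are therefore still $r$-regular except with probability $O(N^{-2})$. On any set of $k$ sites, the two initial laws differ by $O(k/N^2)$ in total variation~\cite{DF}. So in that ensemble the upper bound on $T_N$ is unchanged, and
\begin{equation}
|\tilde C_{dd}(z)|\le Ce^{-c|z|}+CN^{-2}\log^2N .
\end{equation}

\section{The diagonal correlation at high density}

In this section we work in the plane. Put $\sigma=+1$ for $d={\rightarrow}$ and $\sigma=-1$ for $d={\uparrow}$, and let
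\begin{equation}
w_r=\sum_{k=0}^r\binom rk^2 4^k=1,\,5,\,33,\,245,\dots\qquad(r=0,1,2,3,\dots).
\end{equation}

\begin{theorem}\label{first}
For $r\ge1$ and $0\le\varepsilon\le1-p_0$,
\begin{equation}
\bigl|\tilde C^{\rm diag}_{dd}(r)-\varepsilon g_\sigma(r)\bigr|\le C\varepsilon^2e^{-cr},
\end{equation}
where
\begin{equation}\label{g}
16^r g_\sigma(r)=\frac58\bigl(90w_{r-1}-w_r-w_{r+1}\bigr)+\frac{\sigma}{40}\bigl(w_{r+1}-11w_r+10w_{r-1}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Reduction to one vacancy.} Let $\phi$ take the values $+1$, $-1$ and $-\sigma$ at a right arrow, an up arrow and an empty site, so that $2\rho_d=1+\sigma\phi$. By translation invariance, the dynamics conserves the density of each kind of car. Hence $\E\phi=-\sigma\varepsilon$ and
\begin{equation}
\tilde C_{dd}(z)=\frac{\E[\phi(0)\phi(z)]-\varepsilon^2}{1-\varepsilon^2}.
\end{equation}
For $z\ne0$ this vanishes at $\varepsilon=0$. By (\ref{second}), it suffices to compute the derivative $g(z)$ of $\E[\phi(0)\phi(z)]$ at $\varepsilon=0$.

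The same average at time $t$ is a polynomial in $\varepsilon$ of degree at most $2(2t+1)^2$. By Theorem~\ref{main}(iii), it changes by at most $Ce^{-c\sqrt t}$ from $t$ to $t+1$. By (\ref{markov}), its derivative converges to that of the limit. At a finite time, the derivative at $\varepsilon=0$ is the sum, over all locations of a single vacancy, of the average given that vacancy. Using translation invariance,
\begin{equation}\label{one}
g(z)=\lim_{t\to\infty}\sum_v\E_1[\phi_t(v)\phi_t(v+z)].
\end{equation}
Under $\E_1$ the origin is the only vacancy, and all other sites hold independent unbiased arrows.

\emph{Motion of the vacancy.} Label a move of the vacancy to the left by $a=+$ and a move downward by $a=-$. The move leaves behind a car with $\phi=a$. The vacancy always inspects sites of a new level. After a move $a$, the next step is the turn of the other kind of car. So there are three possibilities.
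\begin{itemize}
\item With probability $1/2$, the next move is $-a$.
\item With probability $1/4$, the move $a$ is repeated. This reveals that the other inspected neighbor has $\phi=a$.
\item With probability $1/4$, the vacancy is trapped forever. This reveals $\phi=-1$ on its left and $\phi=+1$ below it.
\end{itemize}
Since right arrows move first, the vacancy starts as if its last move had been $-$.

Given the trajectory, the unrevealed sites remain independent and unbiased. So only pairs of visited or revealed sites contribute to (\ref{one}). The number of moves is geometric, and dominated convergence lets us evaluate (\ref{one}) in the final configuration.

Let $N_a$ be the expected number of times that the vacancy is in state $a$, counting the start. Then $N_+=N_+/4+N_-/2$ and $N_-=1+N_-/4+N_+/2$, so $N_+=8/5$ and $N_-=12/5$. The expected numbers of moves $+$ and $-$ are thus $8/5$ and $7/5$. The expected numbers of repeated moves are $2/5$ and $3/5$.

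\emph{Generating functions.} Let the vacancy be at a site $v$ in state $a$. Let $\Phi_a$ be the sum over $x,y\ge0$ of $X^xY^y$ times the expected final value of $\phi(v-(x,y))$. The three possibilities give
\begin{align}
4\Phi_+&=(Y-X-\sigma)+2(-1+Y\Phi_-)+(1+Y+X\Phi_+),\\
4\Phi_-&=(Y-X-\sigma)+2(1+X\Phi_+)+(-1-X+Y\Phi_-).
\end{align}
With $D=16-4X-4Y-3XY$, the solution is
\begin{equation}
\Phi_+=1-\frac{5(4-3Y)+\sigma(4+Y)}{D},\qquad
\Phi_-=-1+\frac{5(4-3X)-\sigma(4+X)}{D}.
\end{equation}

Consider a contributing pair of sites at least two levels apart. The upper site was either left behind by a move or revealed at a repeated move. The lower site is described by $\Phi_a$, taken from the position of the vacancy after that move. So for $x+y\ge2$, the number $g(x,y)$ is the coefficient of $X^xY^y$ in
\begin{equation}
\tfrac15(8X+2X/Y)\,\Phi_+-\tfrac15(7Y+3Y/X)\,\Phi_- .
\end{equation}
Apart from terms of total degree at most one, this equals
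\begin{multline}\label{gf}
-\frac1D\Bigl(26X+19Y-45XY+\frac{8X}Y+\frac{12Y}X\Bigr)\\
-\frac{\sigma}{5D}\Bigl(34X-31Y+XY+\frac{8X}Y-\frac{12Y}X\Bigr).
\end{multline}

The coefficient of $X^xY^y$ in $1/D$ is $4^{-x-y-2}w(x,y)$, where $w(x,y)=\sum_k\binom xk\binom yk4^k$. These numbers are symmetric and satisfy
\begin{equation}
w(x,y)=w(x-1,y)+w(x,y-1)+3w(x-1,y-1).
\end{equation}
Hence
\begin{equation}
w(r-1,r)=\tfrac12(w_r-3w_{r-1}),\qquad
w(r-1,r+1)=\tfrac12(w_{r+1}-8w_r+9w_{r-1}).
\end{equation}
Extracting the coefficient of $X^rY^r$ from (\ref{gf}) now gives (\ref{g}).
\end{proof}

For example, $g_\sigma(1)=65/32-3\sigma/160$. We have $w_r=3^rP_r(5/3)$ with $P_r$ the Legendre polynomial, so
\begin{equation}
\sum_r w_rt^r=[(1-t)(1-9t)]^{-1/2}.
\end{equation}
Expanding at $t=1/9$ gives $w_r\sim3\cdot9^r/\sqrt{8\pi r}$ and $w_{r+1}/w_r=9\bigl(1-\frac1{2r}+O(r^{-2})\bigr)$. Therefore
\begin{equation}
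\frac{g_++g_-}{2}\sim\frac{285}{16\sqrt{8\pi}}\,r^{-3/2}\Bigl(\frac9{16}\Bigr)^r,\qquad
\frac{g_+-g_-}{2}\sim-\frac{1}{15\sqrt{8\pi}}\,r^{-1/2}\Bigl(\frac9{16}\Bigr)^r .
\end{equation}
The first-order correlation decays over $1/\ln(16/9)\approx1.74$ diagonal steps. The small difference between the two kinds of car records which kind moved first.

\section{Stability of the jam}

Tadaki and Kikuchi perturbed the jam by taking a pair of cars, one blocking the other at right angles, and moving each to the nearest vacancy behind it. We allow a more general operation. Let $S$ be a fixed finite set of sites. Once the jam has formed, remove all cars in $S$. Then put cars on any vacancies of the jam, provided that each added car faces a site that was occupied in the jam. Finally restart the dynamics.

\begin{theorem}\label{stable}
Let $p_0\le p<1$, $N\le\infty$, and let $r$ be finite with $1\le r\le r_N$. With probability at least
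\begin{equation}
1-C|S|\,\varepsilon^{-|S|}e^{-cr},
\end{equation}
every such operation has the following outcome: no car farther than $r$ from $S$ moves, and all motion ends within $44r^2$ steps.
\end{theorem}

\begin{proof}
Let $\omega'$ be the initial configuration with $S$ emptied. An infinite blocking path of $\omega'$ does not pass through $S$ and has no side site in $S$. By Lemma~\ref{block}(ii), it is a blocking path of the jam with the same property. It is therefore still a blocking path after the operation. So the cells of $\omega'$ remain closed systems after the restart.

Consider a cell that does not meet $S$. Each of its cars faces a barrier or an occupied site of the same cell, so nothing in it moves. Motion is thus confined to the cells of $\omega'$ that meet $S$.

The law of $\omega'$ is the initial law conditioned on $S$ being empty, an event of probability $\varepsilon^{|S|}$. By Proposition~\ref{regular}, all sites of $S$ are $r$-regular in $\omega'$ except with probability $C|S|\varepsilon^{-|S|}e^{-cr}$. Lemma~\ref{time} then bounds the duration. The probability $Ce^{-cN}$ that no jam forms is absorbed in the error.
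\end{proof}

For the perturbation of Ref.~\cite{TK}, take $S=\{(0,0),(1,0)\}$ and condition on a right arrow facing an up arrow there. In the plane this event has positive probability. Otherwise the event $\rho_\rightarrow(0)=1$ would be almost surely invariant under the horizontal shift, which is ergodic, although it has probability $p/2$. By Theorem~\ref{main}(ii), the probability stays bounded below on large tori. The other orientation of the pair is treated in the same way. So the lifetime distribution $P(t)$ of one perturbation of the jam satisfies
\begin{equation}
\sum_{t'>t}P(t')\le C_p\exp\bigl(-c\min\{\sqrt t,N\}\bigr),
\end{equation}
where $C_p$ depends on $p$ and $p_0$. In the plane, all its moments are finite and it has no power-law tail.

\section{Discussion}

We have shown that the random jam is a phase of the BML model at all densities $p>p_b$. Its correlation length is bounded independently of $N$, its local averages are smooth in $p$, and local perturbations remain local. Near $p=1$ its diagonal correlation is given by (\ref{g}), with a controlled error.

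The bounds cannot remain uniform if jams occur at arbitrarily low density. In any jam, following each car to the car it faces leads, after $r$ steps, to a car at one of the $r+1$ displacements $(x,y)$ with $x,y\ge0$ and $x+y=r$. So for one of these displacements, the probability of finding a second car is at least $1/(r+1)$. For $r+1\le1/(2p)$, this exceeds the uncorrelated value $p$ by at least $1/(2r+2)$. A low-density jam must therefore have correlations of at least power-law size out to distances of order $1/p$.

Several questions remain open. The simulations of Ref.~\cite{TK} indicate a random jam down to $p_t\approx0.52$, whereas our proof needs infinite blocking paths in the initial state. We have not proved that their low-density, self-organized jam exists. The jamming time is determined only between $\log N$ and $\log^2N$, and the bound on lifetimes is a stretched exponential. Theorem~\ref{stable} does not cover the long sequences of repeated perturbations used in Ref.~\cite{TK}. Finally, $1/\ln(16/9)$ is the decay length of the first-order term. We have not shown that the correlation length at fixed $\varepsilon$ tends to this value as $\varepsilon\to0$.

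\begin{thebibliography}{99}
\bibitem{NS} K. Nagel and M. Schreckenberg, J. Phys. I France {\bf 2}, 2221 (1992).
\bibitem{BML} O. Biham, A. A. Middleton and D. Levine, Phys. Rev. A {\bf 46}, R6124 (1992).
\bibitem{DSouza} R. M. D'Souza, Phys. Rev. E {\bf 71}, 066112 (2005).
\bibitem{HBK} G. Hertzberg Rabinovich, O. Biham and E. Katzav, {\it Structure and dynamics in the low-density phase of a two-dimensional cellular automaton model of traffic flow}, arXiv:2601.01180 (2026).
\bibitem{TK} S. Tadaki and M. Kikuchi, {\it Jam phases in two-dimensional cellular automata model of traffic flow}, arXiv:patt-sol/9409004 (1994).
\bibitem{AHM} O. Angel, A. E. Holroyd and J. B. Martin, Electron. Commun. Probab. {\bf 10}, 167 (2005).
\bibitem{AB} T. D. Austin and I. Benjamini, {\it For what number of cars must self organization occur in the Biham-Middleton-Levine traffic model from any possible starting configuration?}, arXiv:math/0607759 (2006).
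\bibitem{Durrett} R. Durrett, Ann. Probab. {\bf 12}, 999 (1984).
\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. {\bf 25}, 71 (1997).
\bibitem{MP} Y. Mansour and B. Patt-Shamir, J. Algorithms {\bf 14}, 449 (1993).
\bibitem{BE} P. Borwein and T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities} (Springer, New York, 1995), Chap.~5.
\bibitem{DF} P. Diaconis and D. Freedman, Ann. Probab. {\bf 8}, 745 (1980).
\end{thebibliography}
\end{document}
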